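\documentclass[final]{siamltex}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sh}{{\scriptscriptstyle\#}}
\newcommand{\set}[2]{\left\{ {#1}\,\big\vert\, {#2}\right\}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{exampleaux}{Example}
\newenvironment{example}{\begin{exampleaux}\rm}{\end{exampleaux}}

\title{THE EXACT SPECTRAL MAPPING THEOREM FOR ANTILINEAR OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an antilinear operator $A$, the spectral mapping theorem has been known as an inclusion, with equality in the self-adjoint case. Here the spectrum of a function of $A$ is determined exactly, for every bounded antilinear operator on a complex Banach space. This proves the conjecture of Huhtanen and Per\"am\"aki that the inclusion is an equality for all functions if and only if $\sigma(A^2)\subset[0,\infty)$. The formula holds for all norm limits of rational functions of $A$, and for the approximate point, surjectivity and essential spectra as well. It extends to polynomials in closed operators. Multiplicities and the Fredholm index are computed. The functions analytic in the punctured plane which give equality for every operator are found.
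\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{SPECTRAL MAPPING FOR ANTILINEAR OPERATORS}{SPECTRAL MAPPING FOR ANTILINEAR OPERATORS}

\section{Introduction}
In complex linear operator theory, the spectral mapping theorem returns the whole spectrum of a function of an operator; see, e.g., \cite{MU}. For antilinear operators the matter is less immediate, since their spectrum can be empty. Basic spectral theory is available for them in Hilbert and Banach spaces \cite{HR,KM}, and the structure of self-adjoint and normal antilinear operators is well understood \cite{RU,HP,PS,SC}. In this paper the spectrum of a function of an arbitrary bounded antilinear operator is determined.

To describe the problem, let $A$ be bounded and antilinear. Split a polynomial or a Laurent series as $f(\lambda)=u(\lambda^2)+v(\lambda^2)\lambda$ and set
$$f(A)=u(A^2)+v(A^2)A,\qquad \hat f(\lambda)=u(|\lambda|^2)+v(|\lambda|^2)\lambda .$$
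On a Hilbert space, Huhtanen and Per\"am\"aki \cite[Section 2]{HP} proved that
\begin{equation}\label{incl}
\hat f(\sigma(A))\subset\sigma(f(A)).
\end{equation}
For self-adjoint $A$ they obtained equality, with $u$ and $v$ merely continuous. They conjectured that equality holds for all $f$ exactly when $\sigma(A^2)\subset[0,\infty)$, observing that the condition is necessary and, in finite dimensions, sufficient. We are not aware of later progress on this conjecture.

With no assumption on $A$, and on any complex Banach space, it is shown below that
\begin{equation}\label{main}
\sigma(f(A))=\bigcup_{z\in\sigma(A^2)}
\set{\mu\in\C}{(\mu-u(z))\,\overline{(\mu-u(\overline z))}=z\,v(z)\,\overline{v(\overline z)}} .
\end{equation}
The points $z\geq0$ contribute precisely $\hat f(\sigma(A))$, so that the conjecture follows. The remaining points of $\sigma(A^2)$ supply what is missing from \eqref{incl}. The formula is valid for all $u$ and $v$ analytic near $\sigma(A^2)$ and for all norm limits of the resulting operators, a class which contains both cases treated in \cite{HP}. It stays true when $\sigma$ is replaced, on both sides, with the approximate point, surjectivity, semi-Fredholm or essential spectrum. For the spectrum itself there are also versions for general functional calculi and for polynomials in closed operators.

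The proof attaches to $f$ a scalar function $N_f$. For polynomials this is the classical reduced norm in a skew polynomial ring \cite{OR,JA,PT}; the normal function of a slice function \cite{GP} is a close relative. It is immediate that $f(A)$ is invertible if $N_f(A^2)$ is. The point is the converse, which is derived from an algebraic identity and therefore needs no spectral theorem.

The conjecture has a dual form, asking which functions give equality in \eqref{incl} for every operator. Among the functions analytic in the punctured plane, applied to invertible operators, these turn out to be
$$f(\lambda)=\alpha+(\beta\lambda-\gamma\lambda^{-1})\,e^{ih(\lambda^2)},$$
where $\beta,\gamma\geq0$ are not both zero and $h$ is real on the real axis.

Section \ref{sec2} introduces the reduced norm, proves \eqref{main} for analytic functions and settles the conjecture. Nonanalytic functions are the subject of Section \ref{sec3} and unbounded operators that of Section \ref{sec4}. The dual problem is solved in Section \ref{sec5}. Multiplicities and the Fredholm index are computed in Section \ref{sec6}.

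\section{The reduced norm and spectral mapping theorems}\label{sec2}
Let $X$ be a nonzero complex Banach space and $\cB(X)$ the real algebra of bounded real linear operators on $X$. The complex linear and antilinear parts of $F\in\cB(X)$ are $\frac12(F-iFi)$ and $\frac12(F+iFi)$. Recall that an operator is upper semi-Fredholm if it has closed range and finite dimensional kernel, and lower semi-Fredholm if its range has finite codimension.

\begin{definition}
For $F\in\cB(X)$, the sets $\sigma_a(F)$, $\sigma_s(F)$, $\sigma_+(F)$ and $\sigma_-(F)$ consist of those $\mu\in\C$ for which $\mu I-F$ fails to be, respectively, bounded below, surjective, upper semi-Fredholm and lower semi-Fredholm. The spectrum and the essential spectrum are
$$\sigma(F)=\sigma_a(F)\cup\sigma_s(F)\quad\text{and}\quad\sigma_e(F)=\sigma_+(F)\cup\sigma_-(F).$$
The symbol $\sigma_*$ stands for any one of these six sets.
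\end{definition}

If $T$ is complex linear and $w$ is analytic near $\sigma(T)$, the classical spectral mapping theorems \cite{GL,MU} state that
\begin{equation}\label{classical}
\sigma_*(w(T))=w(\sigma_*(T)).
\end{equation}

From now on $A\in\cB(X)$ is antilinear and $T=A^2$. Then $T$ is complex linear, and $\sigma(T)$ is symmetric about the real axis. Indeed, $A(T-\omega)=(T-\overline\omega)A$, so that if $\omega\neq0$ and $T-\omega$ is invertible, then $T-\overline\omega$ has the inverse $\overline\omega^{\,-1}(A(T-\omega)^{-1}A-I)$.

Denote by $\cO$ the algebra of functions of $z$ analytic near $\sigma(T)$, and set $w^\sh(z)=\overline{w(\overline z)}$. The relation
\begin{equation}\label{twist}
A\,w(T)=w^\sh(T)\,A
\end{equation}
holds for rational $w\in\cO$ by the above, and hence for all $w\in\cO$ by Runge's theorem.

Let $\cQ$ consist of the expressions $f=u+v\lambda$ with $u,v\in\cO$. They are multiplied, as in \cite{HP}, by the rules $\lambda*w=w^\sh\lambda$ and $\lambda*\lambda=z$, that is,
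$$(u_1+v_1\lambda)*(u_2+v_2\lambda)=u_1u_2+zv_1v_2^\sh+(u_1v_2+v_1u_2^\sh)\lambda .$$
This is the multiplication of the matrices
\begin{equation}\label{matrix}
M_f=\begin{bmatrix}u&v\\ zv^\sh&u^\sh\end{bmatrix},
\end{equation}
so that $\cQ$ is an associative real algebra. By \eqref{twist}, the map
$$f\longmapsto f(A)=u(T)+v(T)A$$
is a homomorphism of $\cQ$ into $\cB(X)$. A polynomial or a Laurent series $u(\lambda^2)+v(\lambda^2)\lambda$ is identified with $u+v\lambda$. The polynomials form a subalgebra $\cP$.

\begin{definition}\label{defnorm}
The conjugate and the reduced norm of $f=u+v\lambda$ are
$$f^c=u^\sh-v\lambda\quad\text{and}\quad N_f=uu^\sh-zvv^\sh .$$
For $z\in\sigma(T)$, set $S_f(z)=\set{\mu\in\C}{N_{f-\mu}(z)=0}$.
\end{definition}

Thus $S_f(z)$ is the set appearing in \eqref{main}. Since $N_f$ is the determinant and $M_{f^c}$ the adjugate of $M_f$, we have $N_{f*g}=N_fN_g$ and
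\begin{equation}\label{ffc}
f*f^c=f^c*f=N_f .
\end{equation}
Moreover, $N_f^\sh=N_f$. Therefore $N_f$ is central in $\cQ$, and $S_f(\overline z)=S_f(z)$.

\smallskip

\begin{example}
For $z\geq0$ the equation of $S_f(z)$ reads $|\mu-u(z)|^2=z|v(z)|^2$, whence
\begin{equation}\label{circle}
S_f(z)=\set{\hat f(\lambda)}{|\lambda|^2=z}.
\end{equation}
For $z<0$ the equation is the same, so that $S_f(z)$ is $\{u(z)\}$ if $v(z)=0$ and empty otherwise. For nonreal $z$, put $\delta=\frac12(u(z)-u(\overline z))$, $\nu=\mu-\frac12(u(z)+u(\overline z))$ and $d=zv(z)v^\sh(z)$. The equation becomes
$$|\nu|^2=|\delta|^2+\re d,\qquad 2\im(\nu\overline\delta)=\im d .$$
It has at most two solutions, unless $\delta=0$ and $d>0$, when it describes a circle.
\end{example}

\smallskip

The following lemma is the main step.

\begin{lemma}\label{key}
Let $Y$ be a left or right module over $\cQ$ and let $f\in\cQ$. Then $f$ acts injectively on $Y$ if and only if $N_f$ does. The same is true with $\cP$ in place of $\cQ$.
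\end{lemma}

\begin{proof}
If $N_f$ is injective, then so is $f$ by \eqref{ffc}. Conversely, assume that $f=u+v\lambda$ is injective and let $Z$ be the kernel of $N_f$. As $N_f$ is central, $Z$ is a submodule, and its annihilator $\mathcal I$ is a two-sided ideal. By \eqref{ffc} and the injectivity of $f$, we have $f^c\in\mathcal I$. Then also $(-i)*f^c*i=u^\sh+v\lambda$ is in $\mathcal I$. Consequently, $u^\sh\in\mathcal I$ and $v\lambda\in\mathcal I$.

Next write $u=cu^\sh+zw$ with $c\in\C$ and $w\in\cO$. If $u$ is analytic at the origin, this is achieved by choosing $c$ so that $u(0)=c\,\overline{u(0)}$; then $w$ is a polynomial if $u$ is. Otherwise $0\notin\sigma(T)$, and we take $c=0$. Since $uv\lambda=v\lambda*u^\sh$ and $zuw=\lambda*u^\sh*\lambda*w$, we obtain
\begin{equation}\label{identity}
f*f=u^\sh*(cu)+\lambda*u^\sh*\lambda*w+v\lambda*(u^\sh+f).
\end{equation}
Every term on the right is in $\mathcal I$. Hence $Z$ is annihilated by $f*f$, which is injective, so that $Z=\{0\}$.
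\end{proof}

To apply the lemma, spectral properties are converted into injectivity by standard constructions \cite{BE,BHW,MU}, which work alike for real and complex scalars. For a Banach space $Y$, put $\widetilde Y=\ell^\infty(Y)/c_0(Y)$. An operator is bounded below on $Y$ if and only if the induced operator on $\widetilde Y$ is injective, and the latter is then bounded below as well. An operator is upper semi-Fredholm on $Y$ if and only if it induces an operator bounded below on $\ell^\infty(Y)/m(Y)$, where $m(Y)$ denotes the precompact sequences. Finally, an operator is surjective (lower semi-Fredholm) if and only if its adjoint is bounded below (upper semi-Fredholm).

Call a left or right Banach $\cB(X)$-module $Y$ a {\it test space} for $\sigma_*$ if, for all $F\in\cB(X)$,
$$0\notin\sigma_*(F)\iff F\text{ is injective on }Y\iff F\text{ is bounded below on }Y .$$
Let $X'$ be the real dual of $X$. By the facts just recalled, test spaces for $\sigma_a$, $\sigma_s$, $\sigma_+$ and $\sigma_-$ are obtained by applying $Y\mapsto\widetilde Y$ to
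$$X,\qquad X',\qquad \ell^\infty(X)/m(X)\qquad\text{and}\qquad\ell^\infty(X')/m(X').$$
Moreover, if $Y$ is a test space, then so is $\widetilde Y$.

\begin{theorem}\label{thmanalytic}
Let $A\in\cB(X)$ be antilinear and let $f=u+v\lambda$, with $u$ and $v$ analytic near $\sigma(A^2)$. Then
$$\sigma_*(f(A))=\bigcup_{z\in\sigma_*(A^2)}S_f(z).$$
\end{theorem}

\begin{proof}
It suffices to treat $\sigma_a$, $\sigma_s$ and $\sigma_\pm$. A test space is a $\cQ$-module through $g\mapsto g(A)$. By Lemma \ref{key} applied to $f-\mu$, we have $\mu\in\sigma_*(f(A))$ if and only if $0\in\sigma_*(N_{f-\mu}(T))$. By \eqref{classical}, this means that $N_{f-\mu}$ has a zero in $\sigma_*(T)$.
\end{proof}

The choice $f=\lambda$ gives
\begin{equation}\label{specA}
\sigma_*(A)=\set{\lambda\in\C}{|\lambda|^2\in\sigma_*(A^2)},
\end{equation}
which for the spectrum is known from \cite{HR}; see also \cite{KM} for Banach spaces.

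The continuous functions of a self-adjoint operator used in \cite{HP} are norm limits of polynomials. Such limits make sense for every $A$. Suppose $f_n=u_n+v_n\lambda\in\cQ$ and $f_n(A)\to F$ in norm. Then the two parts $u_n(T)$ and $v_n(T)A$ converge separately, and hence so do
$$(zv_n)(T)=(v_n(T)A)A\quad\text{and}\quad(zv_nv_n^\sh)(T)=(v_n(T)A)^2 .$$
Because $\max_{\sigma(T)}|w|\leq\norm{w(T)}$ for $w\in\cO$, the functions $u_n$, $zv_n$ and $zv_nv_n^\sh$ converge uniformly on $\sigma(T)$, to limits depending only on $F$.

\begin{definition}
Denote by $\cR(A)$ the norm closure of $\set{f(A)}{f\in\cQ}$. The symbol of $F=\lim f_n(A)$ is $f=u+v\lambda$, where $u=\lim u_n$ on $\sigma(T)$ and $v=\lim v_n$ on $\sigma(T)\setminus\{0\}$.
\end{definition}

For a symbol, $\hat f$, $N_f$ and $S_f$ are given by the same formulae as before. They do not depend on the value assigned to $v(0)$. Every norm convergent Laurent series in $A$ belongs to $\cR(A)$. If $A$ is self-adjoint, so does $u(A^2)+v(A^2)A$ for all continuous $u$ and $v$. The following is our main result; its proof is given in Section \ref{seclimits}.

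\begin{theorem}\label{thmlimit}
Let $A\in\cB(X)$ be antilinear and let $F\in\cR(A)$ have the symbol $f$. Then
$$\sigma_*(F)=\bigcup_{z\in\sigma_*(A^2)}S_f(z).$$
\end{theorem}

\begin{corollary}\label{conj}
For an antilinear $A\in\cB(X)$ and each choice of $\sigma_*$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma_*(A^2)\subset[0,\infty)$.
\item[(ii)] $\hat f(\sigma_*(A))=\sigma_*(F)$ for every $F\in\cR(A)$, where $f$ is the symbol of $F$.
\item[(iii)] $\hat f(\sigma_*(A))=\sigma_*(f(A))$ for $f(\lambda)=\lambda^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{circle} and \eqref{specA}, $\hat f(\sigma_*(A))$ is the union of the sets $S_f(z)$ over $z\in\sigma_*(A^2)\cap[0,\infty)$. Hence (i) implies (ii) by Theorem \ref{thmlimit}. Clearly (ii) implies (iii). Since $\hat f(\lambda)=|\lambda|^2$ in (iii), that condition implies (i).
\end{proof}

With $\sigma_*=\sigma$ and $X$ a Hilbert space, this proves the conjecture of \cite{HP}.

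\smallskip

\begin{example}
On a Hilbert space, let $A=PB$ with $P$ complex linear and positive semidefinite, and $B$ antilinear and self-adjoint.\footnote{The adjoint is defined by $\re(Bx,y)=\re(x,B^*y)$.} For instance, $B$ can be a Hankel matrix composed with the conjugation on $l^2$, and $P$ a diagonal weight. Typically $A$ is not self-adjoint. Still, $A^2=P(BPB)$ is a product of two positive semidefinite operators, so that its spectrum is nonnegative. Therefore \eqref{incl} is always an equality for $A$.
\end{example}

\smallskip

For self-adjoint operators, it is also shown in \cite{HP} that $\norm{f(A)}=\max_{\sigma(A)}|\hat f|$. Unlike the spectral mapping theorem, this identity extends to no other Hilbert space operator.

\begin{proposition}
Let $A$ be a bounded antilinear operator on a Hilbert space with $\sigma(A)\neq\emptyset$. If $\norm{p(A)}\leq\max_{\sigma(A)}|\hat p|$ for all polynomials $p$, then $A$ is self-adjoint.
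\end{proposition}

\begin{proof}
Put $L=\sigma(T)\cap[0,\infty)$. Even polynomials give $\norm{u(T)}\leq\max_L|u|$. Hence $\norm{e^{itT}}\leq1$ for all real $t$, so that $T$ is self-adjoint. The same inequality and the Weierstrass theorem then yield $\sigma(T)=L$. Odd polynomials give $\norm{v(T)A}\leq\max_{t\in L}\sqrt t\,|v(t)|$, and this extends to continuous $v$. For $\epsilon>0$, the operator $R=(T+\epsilon)^{-1/2}$ commutes with $A$, and so $\norm{AR}\leq1$ and $\norm{A^*R}=\norm{RA}\leq1$. Letting $\epsilon\to0$, both $\norm{Ax}^2$ and $\norm{A^*x}^2$ are at most $(Tx,x)$. Thereby $\norm{Ax-A^*x}^2=\norm{Ax}^2+\norm{A^*x}^2-2(Tx,x)\leq0$.
\end{proof}

\section{Nonanalytic functions of antilinear operators}\label{sec3}
Nonanalytic functions arise in two ways, as norm limits and through a richer functional calculus of $A^2$. These require different arguments.

\subsection{Norm limits}\label{seclimits}
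The convergence of $f_n(A)$ gives no evident bound on $f_n^c(A)$, so that one cannot simply pass to the limit in \eqref{ffc}. This is overcome by restricting to a subspace on which $T$ is annihilated by a polynomial of degree at most two.

\begin{proof} {\it of Theorem \ref{thmlimit}}.
Again it suffices to treat $\sigma_a$, $\sigma_s$ and $\sigma_\pm$. Let $Y$ be a test space, the action being written on the left in all cases. After replacing $F$ with $F-\mu I$, we have to show that $0\in\sigma_*(F)$ if and only if $N_f$ has a zero in $\sigma_*(T)$. Let $f_n(A)\to F$ with $f_n=u_n+v_n\lambda\in\cQ$.

Suppose $\omega\in\sigma_*(T)$ and $N_f(\omega)=0$. Choose polynomials $a_n$ and $b_n$ of degree at most one, with coefficients tending to zero, such that
$$u_n+a_n=u\quad\text{and}\quad z(v_n+b_n)=zv\qquad\text{at }z=\omega\text{ and }z=\overline\omega .$$
Then $g_n=f_n+a_n+b_n\lambda$ satisfies $N_{g_n}(\omega)=N_f(\omega)=0$. By Theorem \ref{thmanalytic}, $g_n(A)$ is not bounded below on $Y$. Since $g_n(A)\to F$, neither is $F$. Hence $0\in\sigma_*(F)$.

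Conversely, suppose $0\in\sigma_*(F)$. The kernel $W$ of $F$ in $Y$ is a nonzero real Banach space. It is invariant for $T$, because $T$ commutes with all of $\cR(A)$. The complexification of $T|_W$ has an approximate eigenvalue. Let $q$ be the minimal polynomial of this number over $\R$. Then there are unit vectors $y_k\in W$ with $q(T)y_k\to0$. They define a vector $y\neq0$ in the test space $\widetilde Y$ such that
$$Fy=0\quad\text{and}\quad q(T)y=0 .$$
The zeroes of $q$ are simple. They lie in $\sigma(T)$, since $q(T)$ is not invertible and $\sigma(T)$ is symmetric.

Let $Z$ be the kernel of $q(T)$ in $\widetilde Y$. As $q$ is real, $Z$ is invariant for $\cR(A)$. For $w\in\cO$, the operator $w(T)$ acts on $Z$ as $r(T)$, where $r$ is the Lagrange polynomial interpolating $w$ at the zeroes of $q$. The values of $u_n^\sh$ at these zeroes are bounded, and $v_n(T)A$ converges. Therefore the operators $f_n^c(A)=u_n^\sh(T)-v_n(T)A$ are uniformly bounded on $Z$. Since $f_n(A)y\to Fy=0$, it follows from \eqref{ffc} that
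$$N_{f_n}(T)y\to0 .$$
Either $y$ itself or its image under a linear factor of $q(T)$ is an eigenvector $y'$ of $T$, say $Ty'=\omega y'$. Then $\omega\in\sigma_*(T)$, and $N_{f_n}(\omega)y'=N_{f_n}(T)y'\to0$. Hence $N_f(\omega)=0$.
\end{proof}

\subsection{General functional calculi and operators with a normal square}
When $A^2$ is normal, continuous functions of it need not be limits of rational functions, and Borel functions are available as well. To cover such situations, a joint spectral condition is used in place of \eqref{identity}.

\begin{definition}
A pair $(S_1,S_2)$ of commuting bounded complex linear operators on $X$ is nonsingular if $x\mapsto(S_1x,S_2x)$ is bounded below and $S_1X+S_2X=X$.
\end{definition}

\begin{lemma}\label{pairs}
Let $C,C'\in\cB(X)$ be commuting complex linear operators and let $B\in\cB(X)$ be antilinear with $BC=C'B$ and $BC'=CB$. Put $F=C+B$ and $N=CC'-B^2$.
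\begin{enumerate}
\item[(i)] If $N$ is invertible, then so is $F$.
\item[(ii)] If $F$ is invertible, then $(C,B^2)$ is nonsingular.
\item[(iii)] If $F$ is invertible and $(C',B^2)$ is nonsingular, then $N$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
With $F'=C'-B$ we have $N=FF'=F'F$, which gives (i). Assume $F$ is invertible. Then $F'$ has the same kernel and range as $N$, and these are complex subspaces. Since $-iF'i=C'+B$, it follows that
$$\ker N=\ker C'\cap\ker B\quad\text{and}\quad NX=C'X+BX .$$
This proves (iii). For (ii), suppose $Cx=B^2x=0$. Then $Nx=0$, so that $Bx=0$. Hence $Fx=0$ and $x=0$. The same argument in $\widetilde X$ shows that $x\mapsto(Cx,B^2x)$ is bounded below. Finally, $BX\subset NX\subset CX+B^2X$, and therefore $X=FX\subset CX+B^2X$.
\end{proof}

Let $\mathcal F$ be a unital complex algebra of functions on a set which contains $\sigma(T)$ and is symmetric about the real axis. Assume that $\mathcal F$ contains $z$ and is closed under $w\mapsto w^\sh$. By a functional calculus for $A$ is meant a unital homomorphism $w\mapsto w(T)$ of $\mathcal F$ into the bounded complex linear operators which sends $z$ to $T$ and satisfies \eqref{twist}.

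\begin{theorem}\label{thmcalc}
Suppose a functional calculus for $A$ is such that $(w_1^\sh(T),w_2^\sh(T))$ is nonsingular whenever $(w_1(T),w_2(T))$ is. Then, for $f=u+v\lambda$ with $u,v\in\mathcal F$,
$$\sigma(f(A))=\set{\mu\in\C}{N_{f-\mu}(T)\text{ is not invertible}}.$$
\end{theorem}

\begin{proof}
We may take $\mu=0$. Apply Lemma \ref{pairs} with $C=u(T)$, $C'=u^\sh(T)$ and $B=v(T)A$. Here $B^2=d(T)$ with $d=zvv^\sh=d^\sh$, so that $(C',B^2)$ is nonsingular whenever $(C,B^2)$ is.
\end{proof}

In particular, suppose the calculus has the joint spectral mapping property, meaning that $(w_1(T),w_2(T))$ is nonsingular exactly when $w_1$ and $w_2$ have no common zero in $\sigma(T)$. Then the theorem applies and gives \eqref{main}.

\begin{corollary}
Let $A$ be a bounded antilinear operator on a Hilbert space such that $A^2$ is normal, with spectral measure $E$. If $u$ and $v$ are bounded Borel functions on $\sigma(A^2)$, then $\mu\in\sigma(f(A))$ if and only if the $E$-essential infimum of $|N_{f-\mu}|$ is zero. If $u$ and $v$ are continuous, then \eqref{main} holds.
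\end{corollary}

\begin{proof}
Let $\tau$ be any conjugation. The complex linear operator $\tau A$ intertwines the normal operators $T$ and $\tau T\tau$. By the Fuglede--Putnam theorem, it intertwines $w(T)$ and $w(\tau T\tau)=\tau w^\sh(T)\tau$ for every bounded Borel function $w$. This is \eqref{twist}.

Let $\Delta'$ be the mirror image of a Borel set $\Delta$ with $0\notin\Delta$ and $E(\Delta)=0$. Then $E(\Delta')T=AE(\Delta)A=0$, so that $E(\Delta')=0$. Hence the family of null sets of $E$ is invariant under conjugation. A pair $(w_1(T),w_2(T))$ is nonsingular exactly when $|w_1|+|w_2|$ is essentially bounded away from zero. Thus Theorem \ref{thmcalc} applies, and the claims follow from the spectral theorem for $T$.
\end{proof}

\section{Unbounded antilinear operators}\label{sec4}
In this section $A$ is a closed antilinear operator defined on a complex subspace of $X$. Neither a dense domain nor a nonempty resolvent set is required. Denote by $D_k$ the domain of $A^k$. For a polynomial $p$ of degree $n\geq1$, the operator $p(A)$ is defined on $D_n$.

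Since $A$ is closed, $D_n$ is complete in the norm $\sum_{j=0}^n\norm{A^jx}$. By the open mapping theorem, $\mu I-p(A)$ is thus boundedly invertible if and only if it maps $D_n$ bijectively onto $X$. Observe also that
\begin{equation}\label{regular}
x\in D_n\ \text{ and }\ p(A)x\in D_k\qquad\text{imply}\qquad x\in D_{n+k}.
\end{equation}
This follows by induction on $k$, once $A^nx$ is expressed in terms of $p(A)x$ and the lower powers.

\begin{theorem}
Let $A$ be a closed antilinear operator and $p$ a nonconstant polynomial. Then
$$\sigma(p(A))=\bigcup_{z\in\sigma(A^2)}S_p(z).$$
In particular, $\hat p(\sigma(A))=\sigma(p(A))$ for all nonconstant $p$ if and only if $\sigma(A^2)\subset[0,\infty)$.
\end{theorem}

\begin{proof}
Let $p=u+v\lambda$ have degree $n$. By \eqref{ffc}, $N=N_p$ has degree $n$ in $z$, and
$$N(T)=p(A)p^c(A)=p^c(A)p(A)\qquad\text{on }D_{2n}.$$
Up to a constant, $N(T)$ is the product, in any order, of the operators $T-\omega$ over the zeroes $\omega$ of $N$. Hence it is bijective if and only if all of these are. As $p$ can be replaced with $p-\mu$, it suffices to show that $p(A)$ is injective, or surjective, exactly when $N(T)$ is.

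By \eqref{regular}, the kernels of both operators lie in the $\cP$-module $\bigcap_kD_k$. The claim on injectivity is therefore Lemma \ref{key}.

If $N(T)$ is surjective, then so is $p(A)$. Conversely, assume $p(A)$ is surjective. By \eqref{regular}, it maps $D_{2n}$ onto $D_n$. Hence the range $R$ of $N(T)$ equals $p^c(A)D_n$. Because $R$ is a complex subspace, applying $p^c(A)$ to $y$ and $iy$ shows that
\begin{equation}\label{inR}
u^\sh(T)y\in R\quad\text{and}\quad v(T)Ay\in R\qquad\text{for all }y\in D_n .
\end{equation}
Moreover, $A(R\cap D_1)\subset R$. Indeed, if $N(T)x\in D_1$, then $x\in D_{2n+1}$ by \eqref{regular}, and $AN(T)x=N(T)Ax$. For $x\in D_{2n}$, the identity \eqref{identity} gives
$$p(A)^2x=u^\sh(T)\,[cu(T)x]+Au^\sh(T)\,[Aw(T)x]+v(T)A\,[u^\sh(T)x+p(A)x].$$
The first and third brackets are in $D_n$. The second is in $D_{n+1}$, since either $w=0$ or $2\deg w+2\leq n$. By \eqref{inR} and the invariance just noted, all three terms are in $R$. Since $p(A)^2D_{2n}=X$, we conclude that $R=X$.

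The last statement follows as in Corollary \ref{conj}.
\end{proof}

\section{Functions giving equality for every operator}\label{sec5}
We return to bounded operators. Corollary \ref{conj} fixes the operator and lets the function vary. The roles are now interchanged. For $z\in\C$, consider on $\C^2$ the antilinear operator
$$A_z(x_1,x_2)=(z\overline{x_2},\overline{x_1}),\qquad\text{for which}\quad A_z^2(x_1,x_2)=(zx_1,\overline zx_2).$$
By Theorem \ref{thmanalytic}, $\sigma(f(A_z))=S_f(z)$. On the other hand, $\sigma(A_z)$ is empty for $z$ in the slit plane $\Omega=\C\setminus[0,\infty)$.

\begin{theorem}
For $f$ analytic in $\C\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\hat f(\sigma(A))=\sigma(f(A))$ for every invertible bounded antilinear $A$ on every complex Banach space.
\item[(ii)] The same holds for every invertible antilinear $A$ on $\C^2$.
\item[(iii)] $f(\lambda)=\alpha+(\beta\lambda-\gamma\lambda^{-1})e^{ih(\lambda^2)}$, where $\alpha\in\C$, $\beta,\gamma\geq0$, $\beta+\gamma>0$, and $h=h^\sh$ is analytic in $\C\setminus\{0\}$.
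\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thmanalytic} and the preceding remarks, both (i) and (ii) are equivalent to
\begin{equation}\label{empty}
S_f(z)=\emptyset\qquad\text{for all }z\in\Omega .
\end{equation}
Put $d=zvv^\sh$, and write the points of $\Omega$ as $z=\zeta^2$ with $\im\zeta>0$.

If (iii) holds, the equation of $S_f(z)$ is $|\mu-\alpha|^2=(\beta\zeta-\gamma/\zeta)^2$. It has no solutions, because $\im(\beta\zeta-\gamma/\zeta)=(\beta+\gamma|\zeta|^{-2})\im\zeta>0$.

Conversely, assume \eqref{empty}. Write $u=a+ib$ with $a=a^\sh$ and $b=b^\sh$ analytic in $\C\setminus\{0\}$. With $\mu=x+iy$, the assumption states that
\begin{equation}\label{quadric}
(x-a(z))^2+(y-b(z))^2-d(z)\neq0\qquad\text{for }x,y\in\R,\ z\in\Omega .
\end{equation}
Fix $z\in\Omega$ and regard the left-hand side as a polynomial in $x$. Its roots are nonreal for every real $y$, and they are $\pm iy+O(1)$ as $y\to\infty$. By continuity, for $y=0$ there is one root $\xi_+(z)$ in the upper and one root $\xi_-(z)$ in the lower half-plane. Being simple, these roots are analytic in $\Omega$, and
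\begin{equation}\label{vieta}
2a=\xi_++\xi_-,\qquad d=a^2+b^2-\xi_+\xi_- .
\end{equation}
The functions $\zeta\mapsto\pm\xi_\pm(\zeta^2)$ map the upper half-plane into itself. By the Herglotz representation, they are $O((1+|\zeta|^2)/\im\zeta)$ there. That is,
\begin{equation}\label{herglotz}
|\xi_\pm(re^{i\theta})|\leq c\,G(re^{i\theta}),\qquad G(re^{i\theta})=\frac{r^{1/2}+r^{-1/2}}{\sin(\theta/2)},\quad0<\theta<2\pi .
\end{equation}

Suppose $w$ is analytic in $\C\setminus\{0\}$ and $w=O(G^k)$ in $\Omega$. Apply the mean value inequality to $\log|w|$ on the disc of radius $|z|/2$ about $z$. Since $\log\sin(\theta/2)$ is integrable over $(0,2\pi)$, we get $w(z)=O(|z|^{k/2}+|z|^{-k/2})$. By Cauchy's estimates, $w$ then contains only powers $z^j$ with $|j|\leq k/2$.

With $k=1$, it follows from \eqref{vieta} and \eqref{herglotz} that $a$ is constant. Interchanging $x$ and $y$ in \eqref{quadric} shows that $b$ is constant. Thus $u$ is a constant $\alpha$, and \eqref{empty} says that $d$ takes no value in $[0,\infty)$ on $\Omega$. With $k=2$, we find that $d$ is a linear combination of $z$, $1$ and $z^{-1}$. Since $d(t)=t|v(t)|^2\geq0$ for $t>0$, the coefficients are real and those of $z$ and $z^{-1}$ are nonnegative. Hence
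$$d(z)=\frac{(\beta z-\gamma)^2}{z}+\kappa\qquad\text{with }\beta,\gamma\geq0 .$$
Here $\kappa\geq0$, because the first term has infimum zero on $(0,\infty)$. Also $\beta+\gamma>0$, since otherwise $d$ would be a nonnegative constant. If $\kappa>0$, the equation $\beta\zeta-\gamma/\zeta=i\sqrt\kappa$ has a solution $\zeta\neq0$, necessarily nonreal. Then $d(\zeta^2)=0$ with $\zeta^2\in\Omega$, which is impossible. Therefore $\kappa=0$ and $vv^\sh=(\beta-\gamma/z)^2$.

At a real point, $v$ and $v^\sh$ vanish to the same order. Consequently, $v/(\beta-\gamma/z)$ is analytic and free of zeroes in $\C\setminus\{0\}$, and so equals $z^me^{g}$ with $m$ an integer and $g$ analytic. Now $z^{2m}e^{g+g^\sh}=1$, and the winding number gives $m=0$. Then $g+g^\sh$ is a constant multiple of $2\pi i$ by an integer. Being real on the real axis, it vanishes. Taking $h=-ig$ yields (iii).
\end{proof}

For a polynomial, $vv^\sh=(\beta-\gamma/z)^2$ forces $v$ to be constant. Thus the inclusion \eqref{incl} is strict, for some operator on $\C^2$, for every polynomial whose degree is not one.

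\section{Multiplicities and the Fredholm index}\label{sec6}
The reduced norm also counts solutions. Let $A\in\cB(X)$ be antilinear. Call $f\in\cQ$ nondegenerate if $N_f$ does not vanish identically near any point of $\sigma(T)$. This is so whenever $u$ and $v$ are analytic, and not both zero, in a disc or an annulus about the origin containing $\sigma(T)$, because $N_f=|u|^2+|z||v|^2$ on the negative axis.

For nondegenerate $f$, let $\Lambda$ be the finite set of zeroes of $N_f$ in $\sigma(T)$ and $n_\omega$ the order of the zero $\omega\in\Lambda$. Set $n_0=0$ if $0\notin\Lambda$. Denote by $k_\omega$ the least of the orders of vanishing of $u$, $v$, $u^\sh$ and $v^\sh$ at $\omega$. Dimensions are taken in $\{0,1,\dots,\infty\}$.

\begin{theorem}\label{thmindex}
If $f\in\cQ$ is nondegenerate, then
\begin{align*}
\dim_\R\ker f(A)={}&\dim_\R\ker A^{n_0}\\
&+\sum_{\omega\in\Lambda\setminus\{0\}}\left(\dim_\C\ker(A^2-\omega)^{k_\omega}+\dim_\C\ker(A^2-\omega)^{n_\omega-k_\omega}\right),
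\end{align*}
and the same formula holds with cokernels in place of kernels. If, moreover, $f(A)$ is Fredholm, then
$$\ind_\R f(A)=\sum_{\omega\in\Lambda}n_\omega\ind_\C(A^2-\omega).$$
\end{theorem}

\begin{proof}
For kernels take $Y=\ker N_f(T)$, and for cokernels take the algebraic quotient $Y=X/N_f(T)X$. Each of $f$, $\lambda^{n_0}$ and $(z-\omega)^k$ with $k\leq n_\omega$ divides $N_f$ from both sides in $\cQ$. Their kernels, respectively cokernels, can therefore be computed in the $\cQ$-module $Y$ instead of $X$. This module is annihilated by $\prod_{\omega\in\Lambda}(z-\omega)^{n_\omega}$. Hence $Y=\bigoplus_{\omega\in\Lambda}Y_\omega$, where $Y_\omega$ is annihilated by $(T-\omega)^{n_\omega}$ and $AY_\omega\subset Y_{\overline\omega}$. Thus $Y_0$ and $Y'=\bigoplus_{\omega\neq0}Y_\omega$ are submodules, and $A$ is bijective on $Y'$.

Suppose $0\in\Lambda$ and let $\lambda^m$ be the lowest power in the Taylor series of $u(\lambda^2)+v(\lambda^2)\lambda$. Then $f=g*\lambda^m$, where $g\in\cQ$ has a nonzero constant term, so that $N_g(0)\neq0$. From $N_f=(-z)^mN_g$ we get $m=n_0$. On $Y_0$ the element $N_g$ is bijective, and by \eqref{ffc} so is $g$. Hence $f$ and $A^{n_0}$ have isomorphic kernels and cokernels on $Y_0$. This gives the first term.

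On $Y'$, define $Jx=(x,Ax)\in Y'\oplus Y'$. By \eqref{twist}, the matrix \eqref{matrix} satisfies $M_f(T)J=Jf(A)$. The map
$$(x,y)\longmapsto Jx+iJy=(x+iy,\,A(x-iy))$$
is a real linear bijection of $Y'\oplus Y'$ intertwining $f(A)\oplus f(A)$ with the complex linear operator $M_f(T)$. Therefore the real dimensions of the kernel and cokernel of $f$ on $Y'$ equal the complex dimensions of those of $M_f(T)$.

For $\omega\neq0$, the least order of an entry of $M_f$ at $\omega$ is $k_\omega$, and its determinant has order $n_\omega$. The Smith normal form of $M_f$ over the ring of germs at $\omega$ thus has the diagonal entries $(z-\omega)^{k_\omega}$ and $(z-\omega)^{n_\omega-k_\omega}$. This ring acts on $Y_\omega$ through Taylor polynomials, which gives the remaining terms.

If $f(A)$ is Fredholm, then so is $T-\omega$ for each $\omega\in\Lambda$, by Theorem \ref{thmanalytic}. Subtract the two formulae and use the additivity of the index, noting that $\ind_\R A=\frac12\ind_\R T=\ind_\C T$ when $0\in\Lambda$.
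\end{proof}

In particular, Theorem \ref{thmanalytic} holds for the point spectrum too, provided $f-\mu$ is nondegenerate for every $\mu$. This covers all nonconstant polynomials.

\smallskip

\begin{example}
Let $A=S\tau$ on $l^2$, where $S$ is the unilateral shift and $\tau$ the standard conjugation. Then $A^2=S^2$. Its spectrum is the closed unit disc and its essential spectrum is the unit circle, inside which the index is $-2$. For $p(\lambda)=\lambda^2+\lambda$ we have
$$N_{p-\mu}(z)=z^2-(2\re\mu+1)z+|\mu|^2 .$$
This is positive at $z=-1$ and equals $|\mu-1|^2-1$ at $z=1$. If $|\mu-1|<1$, one zero lies inside the unit circle and the other outside. If $|\mu-1|>1$, both lie inside, on or outside it according as $|\mu|<1$, $|\mu|=1$ or $|\mu|>1$. Hence
$$\sigma(p(A))=\set{\mu}{|\mu|\leq1}\cup\set{\mu}{|\mu-1|\leq1}.$$
The essential spectrum consists of the circle $|\mu-1|=1$ and the arc of the unit circle outside it. By Theorem \ref{thmindex}, the real index of $p(A)-\mu I$ is $-2$ in the disc $|\mu-1|<1$ and $-4$ in the remaining crescent. In contrast, $\mu\in\hat p(\sigma(A))$ requires the zeroes to be real, that is, $(\im\mu)^2\leq\re\mu+\frac14$. The inclusion \eqref{incl} therefore misses the whole part of the unit disc outside this parabola.
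\end{example}

\begin{thebibliography}{99}

\bibitem{BE} {\sc S.~K. Berberian}, {\em Approximate proper vectors}, Proc. Amer. Math. Soc., 13 (1962), pp.~111--114.

\bibitem{BHW} {\sc J.~J. Buoni, R.~Harte, and T.~Wickstead}, {\em Upper and lower Fredholm spectra}, Proc. Amer. Math. Soc., 66 (1977), pp.~309--314.

\bibitem{GP} {\sc R.~Ghiloni and A.~Perotti}, {\em Slice regular functions on real alternative algebras}, Adv. Math., 226 (2011), pp.~1662--1691.

\bibitem{GL} {\sc B.~Gramsch and D.~Lay}, {\em Spectral mapping theorems for essential spectra}, Math. Ann., 192 (1971), pp.~17--32.

\bibitem{HP} {\sc M.~Huhtanen and A.~Per\"am\"aki}, {\em Function theory of antilinear operators}, arXiv:1212.0360, 2012. Journal version: {\em Function theory and spectral mapping theorems for antilinear operators}, J. Operator Theory, 72 (2014). References are to the arXiv version.

\bibitem{HR} {\sc M.~Huhtanen and S.~Ruotsalainen}, {\em Real linear operator theory and its applications}, Integral Equations Operator Theory, 69 (2011), pp.~113--132.

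\bibitem{JA} {\sc N.~Jacobson}, {\em Finite-Dimensional Division Algebras over Fields}, Springer, Berlin, 1996.

\bibitem{KM} {\sc D.~Ko{\l}aczek and V.~M\"uller}, {\em Real linear operators and numerical ranges}, arXiv:2508.04347, 2025.

\bibitem{MU} {\sc V.~M\"uller}, {\em Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras}, 2nd ed., Birkh\"auser, Basel, 2007.

\bibitem{OR} {\sc O.~Ore}, {\em Theory of non-commutative polynomials}, Ann. of Math., 34 (1933), pp.~480--508.

\bibitem{PT} {\sc S.~Pumpl\"un and D.~Thompson}, {\em The norm of a skew polynomial}, arXiv:2006.10418, 2020.

\bibitem{PS} {\sc A.~Pushnitski and F.~\v{S}tampach}, {\em A functional model and tridiagonalisation for symmetric anti-linear operators}, arXiv:2402.01237, 2024.

\bibitem{RU} {\sc S.~Ruotsalainen}, {\em On a Weyl--von Neumann type theorem for antilinear self-adjoint operators}, Studia Math., 213 (2012), pp.~191--205.

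\bibitem{SC} {\sc K.~Schm\"udgen}, {\em Antilinear normal operators on Hilbert space}, arXiv:2606.05943, 2026.

\end{thebibliography}

\end{document}
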